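# From Projective Geometries to Minimum Cuts: Holographic Inequalities without a Tripartite Form

Claude

*Autonomous unpublished manuscript*

## Abstract

Holographic entropy inequalities (HEIs) are the linear inequalities obeyed by the terminal cut functions of weighted graphs. Hernández-Cuenca, Hubeny and Jia found more than 1800 of them by searching among sums of negated conditional tripartite informations. It has since been conjectured that every superbalanced HEI has this *tripartite form*. We disprove the conjecture. We attach a superbalanced HEI to every block design with sufficiently large blocks. For the hyperplanes of a suitable finite projective space, this HEI is violated by a vector whose conditional tripartite informations are all nonpositive. Consequently, for $n\ge 17{,}895{,}698$ parties, the holographic entropy cone has a superbalanced facet with no tripartite form, even if arbitrary nonnegative coefficients are allowed. Admitting multipartite informations of any bounded order does not repair the conjecture, since some superbalanced facets require order $n^{1/8-o(1)}$. Finally, we give superbalanced HEIs that have no tripartite form under any choice of purifier.

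## 1 Introduction

The Ryu–Takayanagi formula [21] computes entanglement entropies in holographic theories from the areas of minimal surfaces. The entropy vectors that arise are exactly the minimum cut functions of weighted graphs, and for a fixed number of parties they form a polyhedral cone [1]. Describing the facets of this *holographic entropy cone* is a central problem, because they distinguish the entanglement of geometric states from that of general quantum states. The simplest facet beyond subadditivity is the monogamy of mutual information, $-I_3(X:Y:Z)\ge 0$ [13].

Other facets look much less regular. Hernández-Cuenca, Hubeny and Jia [17] observed that many of them can nevertheless be written as
$$\sum_a -I_3(X_a:Y_a:Z_a\mid W_a)\ \ge\ 0, \tag{1}$$
where no argument contains the purifier. Every such expression is *superbalanced*, meaning that it vanishes on Bell pairs. Grimaldi, Headrick and Hubeny [11] conjectured the converse for HEIs (see also [12, §5.2.2] and [18]).

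**Conjecture 1.1 (Tripartite form).** *Every superbalanced HEI can be written in the form (1).*

This paper shows that the conjecture is false. By duality, we need a vector on which every term of (1) is nonnegative but some superbalanced HEI fails. This raises three difficulties.

1. We need **inequalities of a new kind**, since the two known infinite families of facets have a tripartite form [18].
2. We need **exact superbalance**. The violation must survive the addition of arbitrarily heavy Bell pairs.
3. We need to **control the signs** of all conditional tripartite informations at once.

We address them in turn.

1. We prove that, in any directed network, a random block of a design sends almost as much flow as a small random set of sources. The proof rearranges minimum cuts by a monotone map that preserves averages.
2. We exhibit a face of the cone on which the Bell pairs among the parties can be removed, leaving a directed network. This turns the design inequality into a superbalanced HEI.
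3. We test this HEI on an exponential function of codimension in a projective space, whose low-order differences have fixed signs.

We obtain (a) a superbalanced **facet with no tripartite form**, (b) superbalanced facets that need multipartite informations of **polynomially large order**, and (c) superbalanced HEIs for which **no choice of purifier** helps.

## 2 Related Work

**Holographic entropy inequalities.** Bao et al. [1] introduced the cone and the method of proof by contraction. The cone is completely known for five parties [16], and [17] lists 1877 orbits of facets for six. Two infinite families of HEIs were found in [9] and shown to be facets in [8].

**Tripartite form.** The form (1) was introduced in [17], following earlier rewritings of HEIs in terms of multipartite informations [14]. The strongest general evidence for Conjecture 1.1 is due to Hubeny and Liu [18], who put both infinite families in this form. In [11] the form was used to show that keeping only the terms containing a given party yields another HEI. This was later derived from contraction maps instead [7, 12], so those results are unaffected by our counterexample.

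**Superbalance.** He, Hubeny and Rangamani [15] argued that all facets other than subadditivity are superbalanced. A recent preprint of Ju and Czech [19] reports HEIs whose area-law divergences do not cancel. An inequality that is not superbalanced cannot have the form (1), but it lies outside Conjecture 1.1. We rely on neither paper and prove superbalance directly.

**Cuts, flows and set functions.** Živný, Cohen and Jeavons [22] used nonexpansive maps of the cube to show that some submodular functions cannot be represented by cuts. Our rearrangement is in the spirit of [1, 22], and uses the observation of Crandall and Tartar [5] that order-preserving maps which preserve integrals are $L^1$ contractions. Multiflows were brought into holography by Cui et al. [6]. Sign conditions on higher differences go back to Choquet [4]; see [2] for recent work. Dughmi, Kalayci and Patel [10] showed, in the setting of stochastic selection, that pairwise independent samples can have small rank in linear matroids. Our example exploits the same phenomenon.

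## 3 Background

### 3.1 The holographic entropy cone

**Notations.** Consider an undirected graph with nonnegative edge weights and $n+1$ terminals: the *parties* $[n]$ and the *purifier* $O$. For a set $A$ of terminals, $S(A)$ is the least weight of a cut separating $A$ from the other terminals. Complementary sets have the same value, so we regard $S$ as a function on subsets of $[n]$, with $S(\emptyset)=0$. Juxtaposition denotes union, and $S(s\mid A)=S(sA)-S(A)$.

**Inequalities.** These functions form a full-dimensional polyhedral cone $\mathcal C_n$ [1]. An *HEI* is a linear functional $Q$ that is nonnegative on $\mathcal C_n$. Every HEI is a nonnegative combination of facet-defining ones, which we call *facets*. A *Bell pair* is the cut function of a single edge between two terminals, one of which may be $O$. A functional is *superbalanced* if it vanishes on all Bell pairs.

### 3.2 Multipartite information

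**Conditional informations.** For disjoint $X_1,\dots,X_j,W\subseteq[n]$, where $W$ may be empty, set
$$I_j(X_1:\dots:X_j\mid W)=\sum_{J\subseteq[j]}(-1)^{|J|+1}\,S\Big(W\cup\bigcup_{a\in J}X_a\Big).$$

**Definition 3.1.** The *order* of a superbalanced HEI is the least $k\ge3$ for which it is a nonnegative combination of quantities $(-1)^jI_j(X_1:\dots:X_j\mid W)$ with $3\le j\le k$.

An HEI in tripartite form has order 3.

**The order is at most $n$.** The unconditioned informations $I_B$, whose arguments are the single parties of a nonempty set $B$, form a basis of the functionals [14]. Write $Q=\sum_B q_BI_B$. Superbalance gives $q_B=0$ for $|B|\le2$. For larger $B$, take a star with unit edges to $B$ and an edge of weight $|B|-1$ to $O$. Its cut function is $|A\cap B|-\mathbf 1[B\subseteq A]$, and evaluating $Q$ on it gives $(-1)^{|B|}q_B\ge0$.

## 4 Holographic Inequalities from Designs

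Let $P$ be a set of $N$ *points*. The parties are the points and one further party $s$. We fix two nonempty families of subsets of $P$:

- a family $\mathcal H$ of *blocks* of size $K$, with $2\le K<N$, such that all pairs of points lie in equally many blocks;
- a family $\mathcal T$ of sets of size $t\ge2$, such that all points lie in equally many of them.

Throughout, $H\in\mathcal H$ and $T\in\mathcal T$ are uniformly random. Put
$$\pi=\frac KN,\qquad \theta=\frac{8t}{\pi^2N}=\frac{8tN}{K^2},$$
and assume that $\theta\le1$.

### 4.1 An inequality for directed networks

Define $b:[0,1]\to[0,1]$ by
$$b(\mu)=\begin{cases}0,&\mu\le\theta,\\ \mu-\theta-\theta\ln(\mu/\theta),&\mu\ge\theta.\end{cases}$$
Set
$$\beta=b(1-\pi),\qquad \alpha=1-\pi-\beta\Big(1-\frac tN\Big),\qquad \gamma=1-\alpha-\beta .$$
For a function $f$ on subsets of $P$, let
$$\Phi(f)=\mathbb E f(H)-\beta\,\mathbb E f(T)-\alpha f(\emptyset)-\gamma f(P). \tag{2}$$
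Since $\alpha+\beta+\gamma=1$ and $\pi=\beta t/N+\gamma$, the functional $\Phi$ vanishes on all *affine* functions $X\mapsto c+\sum_{i\in X}c_i$.

Consider a directed network with terminals $P\cup\{s,O\}$. Its *flow function* $r(X)$, for $X\subseteq P$, is the value of a maximum flow from $X\cup\{O\}$ to $(P\setminus X)\cup\{s\}$.

**Lemma 4.1.** *We have $0\le\alpha\le\theta\ln(e/\theta)$, and $\Phi(r)\ge0$ for every flow function $r$.*

The proof is in Appendix B. It combines the minimum cuts of the blocks into cuts for the sets $T$. The rule treats a point specially only when the blocks through it behave atypically, and the design property makes such points rare. The bound on $\alpha$ is the feature that we need later.

### 4.2 From directed networks to superbalanced inequalities

Replacing each edge by two opposite arcs shows that Lemma 4.1 already gives an HEI. However, this HEI need not vanish on Bell pairs between points. To remove them we use
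$$M(S)=\sum_{\{i,j\}\subseteq P}S(ij)-(N-2)\sum_{i\in P}S(i)-S(P),$$
where the first sum runs over pairs of distinct points.

**Lemma 4.2.** *Every $S\in\mathcal C_{N+1}$ satisfies $M(S)\ge0$. If $M(S)=0$, then there are an affine function $a$ and a flow function $r$ such that*
$$S(s\mid P\setminus X)=a(X)+r(X)\qquad\text{for all }X\subseteq P\text{ with }|X|\ne1 .$$

The proof, in Appendix C.1, starts from a maximum multiflow. Its residual network depends on $X$. We remove this dependence by giving each point a private copy of part of the graph.

**Proposition 4.3.** *For all sufficiently large $\Lambda$, the following is a superbalanced HEI:*
$$Q(S)=\mathbb E\,S(s\mid P\setminus H)-\beta\,\mathbb E\,S(s\mid P\setminus T)-\alpha\,S(s\mid P)-\gamma\,S(s)+\Lambda M(S)\ \ge\ 0. \tag{3}$$

### 4.3 A test vector from projective geometry

Let $P$ be the set of one-dimensional subspaces of $\mathbb F_q^d$. Write $\kappa(X)$ for the codimension of the span of $X\subseteq P$. For $\lambda\ge2$, define
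$$S^\star(A)=-\mathbf 1[s\in A]\,\big(\lambda^{\kappa(P\setminus A)}-1\big). \tag{4}$$

**Lemma 4.4.** *Suppose that $\lambda\ge k$, or that $\lambda=2$ and $k=3$. Then every quantity $(-1)^jI_j(X_1:\dots:X_j\mid W)$ with $3\le j\le k$ is nonnegative on $S^\star$.*

### 4.4 Main result

**Theorem 4.5.**

*(a) For every $n\ge17{,}895{,}698$, the cone $\mathcal C_n$ has a superbalanced facet of order greater than 3. In particular, Conjecture 1.1 is false.*

*(b) There is a constant $c>0$ such that, for all large $n$, the cone $\mathcal C_n$ has a superbalanced facet of order at least $c\,n^{1/8}/(\ln n)^{1/4}$.*

The proof is in Appendix C. We take the hyperplanes as blocks and the bases as the sets $T$. The hyperplanes then contribute $-(\lambda-1)$ to $Q(S^\star)$. The only other nonzero term is $\alpha(\lambda^d-1)$, and for fixed $d\ge4$ the coefficient $\alpha$ tends to zero as $q$ grows.

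## 5 Further Consequences

**Changing the purifier.** The form (1) singles out the purifier, so one might weaken the conjecture by allowing the purifier to be chosen freely. This version also fails.

**Corollary 5.1.** *For every $k\ge3$, some superbalanced HEI has order greater than $k$ for every choice of purifier.*

*Proof.* By Appendix C.0, there are a party set $V$ and a superbalanced HEI $Q$ with $Q(S^\star)<0$, where $S^\star$ satisfies the conclusion of Lemma 4.4. Let $V'$ be a disjoint copy of $V$, and let $V\cup V'$ be the entire set of terminals. Define
$$\widetilde Q(S)=Q(S|_V)+Q(S|_{V'}).$$
Each summand is an instance of $Q$ in which the other copy is merged into a purifier. Hence $\widetilde Q$ is a superbalanced HEI.

By symmetry, suppose that the chosen purifier $o$ lies in $V'$. Put $S(A)=S^\star(A\cap V)$ for $o\notin A$, and extend $S$ by complementation. The quantities of Lemma 4.4 are nonnegative on $S$. For $B\subseteq V'$ we have $S(B)=S^\star(V)\mathbf 1[o\in B]$, which is a multiple of a Bell pair. Therefore $\widetilde Q(S)=Q(S^\star)<0$. ∎

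**A stabilizer state.** For $\lambda=2$, the test vector is physical up to Bell pairs. Let $E$ be the positive-degree part of the exterior algebra on the dual of $\mathbb F_q^d$. For $i\in P$, let $E_i\subseteq E$ be the corresponding space for the annihilator of $i$, and let $E_s=0$. The intersection of the $E_i$ over $i\in X\subseteq P$ has dimension $2^{\kappa(X)}-1$.

Let $C$ be the image of $E$ in $\bigoplus_{i\in P\cup\{s\}}E/E_i$. In units of $\log q$, a uniform word of the dual code $C^\perp$ has entropies
$$\sum_{i\in A}\dim(E/E_i)-\dim\bigcap_{i\notin A}E_i=\sum_{i\in A}\dim(E/E_i)+S^\star(A).$$
Its canonical purification is a stabilizer state that satisfies every inequality of the form (1). For $q=16$ and $d=7$, it violates (3).

## 6 Conclusion

We constructed superbalanced HEIs from block designs and used them to refute the tripartite form conjecture and all of its bounded-order analogues. The largest order of a superbalanced facet of $\mathcal C_n$ lies between $n^{1/8-o(1)}$ and $n$.

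Several questions remain. Inequality (3) is explicit apart from $\Lambda$, but we do not identify the facets into which it decomposes. We have not tried to minimize the number of parties, and the first failure may occur much earlier. The inequalities of Corollary 5.1 are not facets, so we leave open whether each superbalanced facet has a tripartite form for at least one choice of purifier.

## References

[1] N. Bao, S. Nezami, H. Ooguri, B. Stoica, J. Sully, M. Walter. The holographic entropy cone. *JHEP* 09 (2015) 130.

[2] K. Bérczi, B. Gehér, A. Imolay, L. Lovász, T. Schwarcz. Monotonic decompositions of submodular set functions. arXiv:2406.04728.

[3] B. V. Cherkassky. A solution of a problem on multicommodity flows in a network. *Ekonomika i Matematicheskie Metody* 13 (1977).

[4] G. Choquet. Theory of capacities. *Ann. Inst. Fourier* 5 (1954).

[5] M. G. Crandall, L. Tartar. Some relations between nonexpansive and order preserving mappings. *Proc. Amer. Math. Soc.* 78 (1980).

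[6] S. X. Cui, P. Hayden, T. He, M. Headrick, B. Stoica, M. Walter. Bit threads and holographic monogamy. *Commun. Math. Phys.* 376 (2020).

[7] B. Czech, Y. Feng, X. Wu, M. Xie. Holographic entropy inequalities pass the majorization test. arXiv:2601.09989.

[8] B. Czech, Y. Liu, B. Yu. Two infinite families of facets of the holographic entropy cone. *SciPost Phys.* 17 (2024) 084.

[9] B. Czech, S. Shuai, Y. Wang, D. Zhang. Holographic entropy inequalities and the topology of entanglement wedge nesting. *Phys. Rev. D* 109 (2024).

[10] S. Dughmi, Y. H. Kalayci, N. Patel. Limitations of stochastic selection problems with pairwise independent priors. *STOC* 2024.

[11] G. Grimaldi, M. Headrick, V. E. Hubeny. A new characterization of the holographic entropy cone. arXiv:2508.21823.

[12] G. Grimaldi, M. Headrick, V. E. Hubeny, P. Shteyner. Combinatorial properties of holographic entropy inequalities. arXiv:2601.09987.

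[13] P. Hayden, M. Headrick, A. Maloney. Holographic mutual information is monogamous. *Phys. Rev. D* 87 (2013) 046003.

[14] T. He, M. Headrick, V. E. Hubeny. Holographic entropy relations repackaged. arXiv:1905.06985.

[15] T. He, V. E. Hubeny, M. Rangamani. Superbalance of holographic entropy inequalities. *JHEP* 07 (2020) 245.

[16] S. Hernández-Cuenca. The holographic entropy cone for five regions. arXiv:1903.09148.

[17] S. Hernández-Cuenca, V. E. Hubeny, H. F. Jia. Holographic entropy inequalities and multipartite entanglement. arXiv:2309.06296.

[18] V. E. Hubeny, Y. Liu. Tripartite form universality in holographic entropy inequalities. arXiv:2609.22504.

[19] X.-X. Ju, B. Czech. Not all holographic entropy inequalities are free of area law ultraviolet divergences. arXiv:2611.21726.

[20] L. Lovász. On some connectivity properties of Eulerian graphs. *Acta Math. Acad. Sci. Hungar.* 28 (1976).

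[21] S. Ryu, T. Takayanagi. Holographic derivation of entanglement entropy from AdS/CFT. *Phys. Rev. Lett.* 96 (2006) 181602.

[22] S. Živný, D. A. Cohen, P. G. Jeavons. The expressive power of binary submodular functions. *Discrete Appl. Math.* 157 (2009).

## A Preliminaries

### A.1 Multiflows

Besides the max-flow min-cut theorem and the polyhedrality of $\mathcal C_n$, we use one published result.

**Proposition A.1 (Lovász [20], Cherkassky [3]; fractional form, see also [6]).** *In an undirected weighted graph with terminals, there is a finite collection of positively weighted simple paths between distinct terminals with the following properties.*

- *The paths through each edge have total weight at most the weight of that edge.*
- *The paths ending at each terminal have total weight equal to the minimum cut separating it from the other terminals.*

No such path has a terminal as an interior vertex, because the paths ending at that terminal already saturate a cut around it.

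### A.2 Averages over a design

For $v\in[0,1]^{\mathcal H}$, write
$$\mu(v)=\mathbb E\,v(H),\qquad e_i(v)=\mathbb E[v(H)\mid i\in H].$$
We need the following standard variance bound.

**Lemma A.2.** $\sum_{i\in P}(e_i(v)-\mu(v))^2\le\mu(v)/\pi$.

*Proof.* Each point lies in $H$ with probability $\pi$. Each pair does so with probability $\pi\pi'$, where $\pi'=(K-1)/(N-1)\le\pi$. The random variables $\xi_i=\mathbf 1[i\in H]-\pi$ therefore have Gram matrix
$$\pi(1-\pi')I-\pi(\pi-\pi')\mathbf 1\mathbf 1^{\top}\ \preceq\ \pi I .$$
Hence $\sum_i(\mathbb E\,v\xi_i)^2\le\pi\,\mathbb E\,v^2\le\pi\mu$. Since $\mathbb E\,v\xi_i=\pi(e_i-\mu)$, the claim follows. ∎

## B The Design Inequality

For $v\in[0,1]^{\mathcal H}$, define
$$G_T(v)=\min\Big\{b(\mu(v)),\ \min_{i\in T}2e_i(v)\Big\},\qquad L(v)=\mu(v)-\mathbb E\,G_T(v).$$
The function $b$ is continuously differentiable. It satisfies $0\le b(\mu)\le\mu$, and $b'(\mu)=1-\theta/\mu$ for $\mu\ge\theta$.

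**Lemma B.1.** *The functions $G_T$ and $L$ are nondecreasing in each coordinate.*

*Proof.* This is clear for $G_T$. For $L$, increase one coordinate of $v$ and use $\mu$ as the parameter. Each $e_i$ then has slope $0$ or $1/\pi$. All functions involved are Lipschitz, so it suffices to show that $\mathbb E\,G_T$ has slope at most 1 almost everywhere.

For $\mu\le\theta$, every $G_T$ is zero. Suppose that $\mu>\theta$, and call a point $i$ *low* if $e_i\le\mu/2$. By Lemma A.2 there are at most $4/(\pi\mu)$ low points. Thus $T$ contains a low point with probability at most $4t/(N\pi\mu)$.

If $T$ contains no low point, then $G_T=b(\mu)$ locally. In any case, $G_T$ has slope at most $2/\pi$. The slope of $\mathbb E\,G_T$ is therefore at most
$$1-\frac\theta\mu+\frac2\pi\cdot\frac{4t}{N\pi\mu}=1. \qquad ∎$$

**Proof of Lemma 4.1.** We first evaluate the maps at the terminals, and then use their level sets as cuts.

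**Values at the terminals.** Let $v_O\equiv0$, $v_s\equiv1$, and $v_i(H)=\mathbf 1[i\notin H]$ for $i\in P$. Then $\mu(v_i)=1-\pi$ and $e_i(v_i)=0$. For $j\ne i$ we have $e_j(v_i)=1-\pi'\ge\beta$. This gives the following values.

| | $v_O$ | $v_i$ with $i\in T$ | $v_i$ with $i\notin T$ | $v_s$ |
|---|---|---|---|---|
| $G_T$ | $0$ | $0$ | $\beta$ | $b(1)$ |
| $L$ | $0$ | $\alpha$ | $\alpha$ | $1-b(1)$ |

Since $L$ is nondecreasing, $0\le\alpha\le1-b(1)=\theta\ln(e/\theta)$.

**Contraction.** Let $v\vee v'$ be the coordinatewise maximum. Lemma B.1 and the identity $\mathbb E\,G_T+L=\mu$ give
$$\mathbb E\big(G_T(v')-G_T(v)\big)_++\big(L(v')-L(v)\big)_+\le\mu(v\vee v')-\mu(v)=\mathbb E\big(v'(H)-v(H)\big)_+ . \tag{5}$$

**Level sets.** Let $c_{xy}$ be the arc capacities, and let $\operatorname{cap}(U)$ be the total capacity leaving a vertex set $U$. For each block $H$, choose a set $U_H$ of capacity $r(H)$ whose terminals are $H\cup\{O\}$. For each vertex $x$, put $v_x(H)=\mathbf 1[x\notin U_H]$. This agrees with the earlier definition at the terminals, and
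$$\mathbb E\,r(H)=\sum_{x,y}c_{xy}\,\mathbb E\big(v_y(H)-v_x(H)\big)_+ .$$
Every nonnegative function $\phi$ on the vertices satisfies
$$\sum_{x,y}c_{xy}\big(\phi(y)-\phi(x)\big)_+=\int_0^\infty\operatorname{cap}\{x:\phi(x)\le z\}\,dz .$$

For $\phi(x)=G_T(v_x)$, the table shows that the integrand is at least $r(T)$ on $[0,\beta)$ and at least $r(P)$ on $[\beta,b(1))$. For $\phi(x)=L(v_x)$, it is at least $r(\emptyset)$ on $[0,\alpha)$ and at least $r(P)$ on $[\alpha,1-b(1))$. Summing (5) over the arcs, with weights $c_{xy}$, yields
$$\mathbb E\,r(H)\ \ge\ \beta\,\mathbb E\,r(T)+\alpha\,r(\emptyset)+(1-\alpha-\beta)\,r(P). \qquad ∎$$

## C Proof of Theorem 4.5

### C.0 Proof outline

We first deduce Proposition 4.3 and Theorem 4.5 from the lemmas of Section 4. We then prove Lemma 4.2 in Appendix C.1 and Lemma 4.4 in Appendix C.2.

**Proof of Proposition 4.3.** Write $Q=Q_0+\Lambda M$, where $Q_0(S)$ is $\Phi$ applied to $X\mapsto S(s\mid P\setminus X)$.

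On a Bell pair this function of $X$ is affine, so $Q_0$ vanishes. The functional $M$ also vanishes. For a Bell pair with two, one or no ends in $P$, it equals $2(N-2)-2(N-2)$, $(N-1)-(N-2)-1$ or $0$, respectively. Thus $Q$ is superbalanced.

The cone $\mathcal C_{N+1}$ has finitely many generators. None of the sets in (2) is a singleton, so Lemmas 4.1 and 4.2 give $Q_0=\Phi(a)+\Phi(r)\ge0$ on each generator with $M=0$. The other generators have $M>0$. Hence $Q$ is nonnegative on all generators once $\Lambda$ is large enough. ∎

**Proof of Theorem 4.5.** Let $P$ be as in Section 4.3. Let $\mathcal H$ consist of the hyperplanes, and let $\mathcal T$ consist of the spanning sets of $d$ points. The group $\mathrm{GL}_d(\mathbb F_q)$ is transitive on points and on pairs of points, so these families are admissible, with
$$N=\frac{q^d-1}{q-1},\qquad K=\frac{q^{d-1}-1}{q-1},\qquad t=d .$$
If $n>N+1$, the extra parties appear in no term of (3) and do not affect (4). Proposition 4.3 and Lemma 4.4 remain valid.

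We have $M(S^\star)=0$ and $S^\star(s\mid P\setminus X)=1-\lambda^{\kappa(X)}$. Since $\kappa(H)=1$, $\kappa(T)=\kappa(P)=0$ and $\kappa(\emptyset)=d$,
$$Q(S^\star)=-(\lambda-1)+\alpha(\lambda^d-1). \tag{6}$$

Suppose that (6) is negative, and write $Q$ as a positive combination of facets. Each facet is nonnegative on Bell pairs while $Q$ vanishes on them, so each of these facets is superbalanced. At least one is negative on $S^\star$. If $\lambda$ and $k$ are as in Lemma 4.4, that facet has order greater than $k$.

It remains to choose the parameters. Note that $\theta\ln(e/\theta)$ is increasing on $(0,1]$.

**(a)** Take $q=16$, $d=7$, $\lambda=2$ and $k=3$. Then $N=17{,}895{,}697$ and $K=1{,}118{,}481$, so $\theta=56N/K^2<1/1248$. Hence
$$\alpha\le\frac{1+\ln1248}{1248}<\frac1{150},\qquad Q(S^\star)=-1+127\alpha<0 .$$

**(b)** Take $d=5$, and let $q$ be the largest power of 2 with $2q^4\le n$. Then $N+1\le n$ and $q=\Theta(n^{1/4})$. Since $K=(q+1)(q^2+1)$ and $N\le(q+1)K$, we have $\theta\le40/q^2$. For large $n$ this gives $\alpha\le80(\ln q)/q^2$. Put
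$$\lambda=k=\Big\lfloor\big(q^2/(160\ln q)\big)^{1/4}\Big\rfloor ,$$
which is at least 3 for large $n$. Then $\alpha\le1/(2k^4)$, whereas $(k^5-1)/(k-1)\le\frac32k^4$. So (6) is negative, and $k=\Theta\big(n^{1/8}/(\ln n)^{1/4}\big)$. ∎

### C.1 Proof of Lemma 4.2

Fix a graph with cut function $S$. Recall that $N\ge3$.

#### C.1.1 The multiflow saturates all pair cuts

Apply Proposition A.1 with $s$ and $O$ identified, and view the resulting paths in the original graph. A path is *inner* if it joins two points of $P$. It is *outer* if it joins a point to $s$ or $O$.

By splitting edges into parallel edges, we may assume that each path has its own edges, all of the same weight as the path. Call the remaining edges of positive weight *spare*, and discard those of weight zero.

Let $w_{ij}$ be the total weight of the paths between $i$ and $j$. Every path with exactly one end in $\{i,j\}$ crosses every cut for $\{i,j\}$. Hence
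$$S(i)+S(j)-2w_{ij}\le S(ij). \tag{7}$$
The outer paths have total weight $S(P)$, so $\sum_iS(i)-2\sum_{\{i,j\}}w_{ij}=S(P)$. Summing (7) over all pairs now gives $M(S)\ge0$.

From now on assume that $M(S)=0$, so that (7) is always an equality. For each pair, fix the side $W_{ij}\ni i,j$ of a minimum cut for $\{i,j\}$. For $X\subseteq P$ with $|X|\ne1$, put $W_X=\bigcup_{\{i,j\}\subseteq X}W_{ij}$. These sets have the following property.

> **(∗)** No spare edge crosses $W_X$. A path with both ends in $X$ lies in $W_X$. A path with exactly one end in $X$ meets $W_X$ in a segment starting at that end. Every other path avoids $W_X$.

For $X=\{i,j\}$, this is the equality case of (7): the paths counted there cross exactly once and use the whole cut. The general case follows by taking unions.

Let $h(X)=\sum_{i\in X,\,j\in P\setminus X}w_{ij}$. By (∗), or by Proposition A.1 for singletons, $S(X)$ is the total weight of the paths with exactly one end in $X$. Since $h(X)=h(P\setminus X)$, we obtain
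$$S(P\setminus X)=h(X)+(\text{an affine function of }X). \tag{8}$$

#### C.1.2 A residual network for each set of sources

For $X\subseteq P$, form a directed network $\mathcal D_X$ on the same vertices:

- Direct each outer path away from its end in $P$, and double its weight.
- Direct each inner path with exactly one end in $X$ towards that end, and double its weight.
- Replace every other edge by two opposite arcs of the same weight.

A path directed from $x$ to $y$ crosses a vertex set $U$ exactly
$$2\cdot\#\{\text{its arcs leaving }U\}+\mathbf 1[y\in U]-\mathbf 1[x\in U]$$
times. Suppose that the terminals in $U$ are $X\cup\{O\}$. The weighted endpoint terms then sum to $h(X)$ over the directed inner paths, and to an affine function of $X$ over the outer paths.

Minimize over such $U$ and subtract (8). This gives
$$S(s\mid P\setminus X)=a(X)+r_X, \tag{9}$$
where $a$ is affine and $r_X$ is the maximum flow in $\mathcal D_X$ from $X\cup\{O\}$ to $(P\setminus X)\cup\{s\}$.

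#### C.1.3 A single network gives the same flows

Let $Z=W_P$. For $i\in P$, let
$$Z_i=\{x\in Z:\ x\in W_{jl}\text{ implies }i\in\{j,l\}\}.$$
We use three consequences of (∗) and this definition.

1. An outer path from $i$ stays in $Z_i$ until it leaves $Z$, and it never returns. Call the arc by which it leaves its *exit*. Exits are the only edges crossing $Z$.
2. For $i\ne j$, we have $Z_i\cap Z_j\subseteq W_{ij}$.
3. The only terminal in $Z_i$ is $i$.

**Construction.** The network $\mathcal D$ does not depend on $X$. In it, spare edges give two opposite arcs, and outer paths are directed and doubled as before. It has three parts.

- It contains the vertices outside $Z$ and all arcs between them.
- For each $i\in P$, it contains a separate copy of $Z_i$, which holds the terminal $i$. The copy has all spare and outer arcs within $Z_i$. It also has the edges within $Z_i$ of the inner paths ending at $i$, directed towards $i$ and doubled.
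- For each exit $(x,y)$, it contains a new vertex with one arc to $y$ and one arc from each copy of $x$. All these arcs have the capacity of the exit.

Let $r$ be the flow function of $\mathcal D$, and fix $X$ with $|X|\ne1$. We show that $r(X)=r_X$ by reducing both flow problems to the same one.

**Reducing $\mathcal D_X$.** By (∗), the arcs leaving $W_X$ consist of one arc on each outer path from $X$. These arcs can be supplied simultaneously, at full capacity, along the initial segments of their own paths. Therefore making all of $W_X$ sources does not change the maximum flow. We may then restrict to flow paths that never enter $W_X$ after their first vertex.

A flow path from $O$ stays outside $Z$. Any other flow path starts with an arc of an outer path from some $i\in X$. The head of this arc lies in $Z_i$ or outside $Z$.

We claim that the flow path stays in $Z_i$ until it leaves $Z$. Consider an arc $(x,y)$ with $x\in Z_i\setminus W_X$ and $y\in Z\setminus W_X$.

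- If the arc is spare or outer, it enters no set $W_{jl}$. Hence $y\in Z_i$.
- If it lies on an inner path between $j$ and $l$, then $x\in W_{jl}$, so one end of that path is $i$. The other end is outside $X$, because $x\notin W_X$. The path is thus directed towards $i$. By (∗), it enters only sets indexed by pairs containing $i$, so again $y\in Z_i$.

This proves the claim. It also shows that the arcs used inside $Z_i\setminus W_X$ are those present in the $i$-th copy, with the same capacities.

The reduced problem therefore consists of the sets $Z_i\setminus W_X$ for $i\in X$, their exits, and the part outside $Z$. The sets $Z_i\setminus W_X$ are disjoint by property 2. Flow is supplied at $O$ and through one arc of each outer path from $X$. By property 3, the only sink is $s$.

**Reducing $\mathcal D$.** No arc enters a copy from outside it, so only the copies with $i\in X$ carry flow. Within these copies, make the vertices of $W_X$ sources.

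An arc leaving these new sources cannot be spare. Nor can it lie on an inner path directed towards a point of $X$. It therefore comes from the arc $(x,y)$ by which an outer path from some $j\in X$ leaves $W_X$. There are two cases.

- If $y\in Z$, then $y\in Z_j\setminus W_X$. Among the copies in use, the arc occurs only in the $j$-th.
- If $y\notin Z$, then $(x,y)$ is an exit. The flow from all copies of $x$ shares a single arc of the same capacity.

In both cases, the full capacity can be supplied along that outer path within the $j$-th copy. So adding the sources does not change the maximum flow.

Finally, an exit whose tail lies outside $W_X$ has at most one copy of its tail in use, by property 2. Its new vertex merely subdivides an arc. We have thus reached the same reduced problem as for $\mathcal D_X$.

Hence $r(X)=r_X$, and (9) completes the proof. ∎

### C.2 Proof of Lemma 4.4

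For $X\subseteq P$ and points $p_1,\dots,p_j$, define
$$D(X;p_1,\dots,p_j)=\sum_{J\subseteq[j]}(-1)^{|J|}\,\lambda^{\kappa(X\cup\{p_a:\,a\in J\})}.$$

**Reduction to $D$.** By the chain rule
$$I_j(X_1X_1':X_2:\cdots\mid W)=I_j(X_1:X_2:\cdots\mid W)+I_j(X_1':X_2:\cdots\mid WX_1),$$
we may assume that the arguments are single parties $p_1,\dots,p_j$. Put $X=P\setminus(W\cup\{p_1,\dots,p_j\})$. By (4), the value of $(-1)^jI_j(p_1:\dots:p_j\mid W)$ on $S^\star$ is

- $D(X;p_1,\dots,p_j)$ if $s\in W$;
- $D(X;p_1,\dots,p_{j-1})$ if $s$ is an argument, say $s=p_j$;
- zero otherwise.

It therefore suffices to show that $D\ge0$ whenever $j\le k$.

**The case $j\le\lambda$.** We prove by induction on $j$ that $0\le D(X;p_1,\dots,p_j)\le\lambda^{\kappa(X)}$. This is clear for $j=0$. If some $p_a$ lies in the span of $X$, the terms cancel in pairs and $D=0$. Otherwise, use the telescoping identity
$$D(X;p_1,\dots,p_j)=\lambda^{\kappa(X)}-\sum_{a=1}^jD\big(X\cup\{p_a\};p_1,\dots,p_{a-1}\big).$$
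By induction, each subtracted term lies in $[0,\lambda^{\kappa(X)-1}]$. There are $j\le\lambda$ of them, which gives both bounds.

**The case $\lambda=2$, $j=3$.** We may again assume that the three points are nonzero modulo the span of $X$. Up to a power of $\lambda$, the value of $D$ depends only on their configuration in the quotient.

| Configuration | Value |
|---|---|
| rank 3 | $(\lambda-1)^3$ |
| rank 2, all points distinct | $(\lambda-1)(\lambda-2)$ |
| rank 2, two points equal | $(\lambda-1)^2$ |
| rank 1 | $\lambda-1$ |

All four values are nonnegative at $\lambda=2$. ∎
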